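\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
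\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Uniqueness and orbital stability of standing waves for\\
Schr\"odinger systems with three-wave interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standing waves of the three-wave interaction Schr\"odinger system are
studied for arbitrary frequencies, dispersion coefficients and phase
mismatch, in all the energy subcritical dimensions. We prove that the
associated elliptic system has exactly one positive solution up to
translations, and that this solution is nondegenerate. The same holds for
monomial interactions of any number of waves. It follows that orbital
stability is decided by the sign of a $2\times2$ determinant. For zero
mismatch and dimension at most three, every positive standing wave is
stable, and each pair of values of the two conserved masses is carried by
exactly one of them, which is the only minimizer of the energy up to
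symmetries.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for three Schr\"odinger
equations with a quadratic coupling,
\begin{equation}\label{schr}
\begin{cases}
i\pa_t\phi_1+\sigma_1\Delta\phi_1+\ov{\phi}_2\phi_3=0,\\
i\pa_t\phi_2+\sigma_2\Delta\phi_2+\ov{\phi}_1\phi_3=0,\\
i\pa_t\phi_3+\sigma_3\Delta\phi_3-\kappa\phi_3+\phi_1\phi_2=0,\\
\Phi(0,x)=\Phi^0(x),
\end{cases}
\end{equation}
where $\Phi=(\phi_1,\phi_2,\phi_3):\R\times\R^n\to\C^3$, $1\le n\le5$,
$\sigma_j>0$ and $\kappa\in\R$. This is the basic model of parametric wave
mixing in optical media with quadratic response, and $\kappa$ is the phase
mismatch (see the review \cite{bdst}). The same coupling occurs in models
of Raman amplification in plasmas \cite{cco}.

Standing waves of \eqref{schr} depend on two frequencies. They have the
form
$(e^{i\om_1t}u_1,e^{i\om_2t}u_2,e^{i(\om_1+\om_2)t}u_3)$, and real
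profiles $U=(u_1,u_2,u_3)$ solve
\begin{equation}\label{ell}
\begin{cases}
-\sigma_1\Delta u_1+\la_1u_1=u_2u_3,\\
-\sigma_2\Delta u_2+\la_2u_2=u_1u_3,\\
-\sigma_3\Delta u_3+\la_3u_3=u_1u_2,
\end{cases}
\qquad (\la_1,\la_2,\la_3)=(\om_1,\om_2,\om_1+\om_2+\kappa).
\end{equation}

For the single equation with a mass subcritical power, the stability of a
standing wave rests on two facts.
\begin{itemize}
\item[(a)] The positive solution of the elliptic equation is unique up to
translations, and nondegenerate \cite{k,we}.
\item[(b)] A dilation turns least action solutions into minimizers of the
energy at fixed mass, and these form a stable set \cite{cl,caz}.
\end{itemize}
Maia, Montefusco and Pellacci \cite{mmp} extended (b) to two weakly
coupled equations. They also exploited the separate conservation of the two
masses, by constraining them one at a time. When one mass is zero, or the
two are equal, they identified the minimizers with a single orbit through a
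reduction to the scalar equation. Here we carry their scheme over to
\eqref{schr}, which has a different coupling but again two conserved
masses. No scalar reduction is available, so the main task is to prove (a)
for \eqref{ell}.

Variational methods give ground states of \eqref{ell} and the stability of
sets of minimizers, see \cite{np,pa} and, with additional power terms,
\cite{po,ar}. They do not tell whether such a set is a single orbit. To our
knowledge, uniqueness has been obtained only in cases where \eqref{ell}
reduces to fewer equations. If two of the ratios $\la_j/\sigma_j$ agree,
the corresponding components are proportional and one gets the two-wave
system of second harmonic generation \cite{hot,zzs}. For that system
uniqueness on the line is due to Lopes \cite{lo1}. In higher dimensions we
refer to the recent preprint of Chen and Wang \cite{cw}, and to Lv and
Zhang \cite{lz} for the Hartree equation with Yukawa potential, which has
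the same stationary problem. For \eqref{schr} itself, Lopes \cite{lo2}
proved uniqueness and stability when $n=1$, $\sigma_j=1$, $\kappa=0$ and
$\om_1=\om_2$. On the physical side, Buryak, Kivshar and Trillo \cite{bkt}
found by asymptotic and numerical methods that stability is lost where the
Jacobian of the masses with respect to the frequencies vanishes. Among
other recent uniqueness theorems we mention \cite{clwy}, on cubic systems
with equal frequencies, and \cite{xzz,flz}, on the Choquard equation.

We will prove uniqueness and nondegeneracy for \eqref{ell} for all
$\sigma_j,\la_j>0$ and all $n\le5$, among all positive solutions. The proof
works for a monomial interaction of any number of waves (Theorems
\ref{unique} and \ref{nondeg}). We will then justify the criterion of
\cite{bkt} (Theorem \ref{criterion}), and describe completely the case
$\kappa=0$, $n\le3$ (Theorem \ref{masses}).

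The dilation in (b) is the tool for (a) as well. We test a hypothetical
second nonpositive direction $\Psi$ of the action against $x\cdot\nabla U$.
This step is classical for one equation \cite{k,cgnt,fl}, where it is
combined with the monotonicity of the potential. We have no such
information on the potentials $u_1u_2u_3/u_j^2$ felt by the three
components, and we replace it by two properties. First, $\Psi$ can be
chosen so that all the ratios $\psi_j/u_j$ are monotone. This is a form of
total positivity \cite{kar}, and we prove it by a flux argument like the
one in \cite{wy}. Second, each $\log u_j$ is a convex function of $|x|^2$,
which implies that $u_1u_2u_3$ is more concentrated than each $u_j^2$.
Together they show that every positive solution is a strict local extremum
of a Sobolev quotient among radial functions. Uniqueness then follows by
connectedness, using the alternating iteration known in tensor
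approximation as the higher order power method \cite{ddv}. The dynamical
arguments adapt those of Shatah \cite{sh}, of Grillakis, Shatah and Strauss
\cite{gss} and of Ohta \cite{oh}.

Section \ref{setting} contains the definitions and the statements. The
elliptic problem is solved in Section \ref{variational}, and the results on
\eqref{schr} are proved in Section \ref{proofs}. The last section collects
some comments and the questions left open.

\section{Setting of the problem and main results}\label{setting}

Let $n,m\ge1$ and $\sigma_j,\la_j>0$ for $j=1,\dots,m$. Fix real exponents
such that
\begin{equation}\label{exponents}
p_j=1\ \text{ or }\ p_j\ge2,\qquad 2<P:=p_1+\dots+p_m<2^*,
\end{equation}
where $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ otherwise. Set
$F(U)=\prod_ju_j^{p_j}$, where $u_j^{p_j}$ stands for $|u_j|^{p_j}$ when
$p_j\ge2$, and $f_j=\pa_jF/p_j$. Then $F$ is of class $C^2$,
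$|D^2F(U)|\le C|U|^{P-2}$, and $f_j=F/u_j$ on positive vectors. We study
\begin{equation}\label{system}
-\sigma_j\Delta u_j+\la_ju_j=f_j(U)\quad\text{in }\R^n,\qquad j=1,\dots,m,
\end{equation}
in the space $\HH=H^1(\R^n,\R^m)$. System \eqref{ell} is the case $m=3$,
$p_j=1$. Let $\|u\|_j^2=\sigma_j\|\nabla u\|_2^2+\la_j\|u\|_2^2$, with
scalar product $\langle\cdot,\cdot\rangle_j$, and let
$\|U\|^2=\sum_jp_j\|u_j\|_j^2$. The solutions of \eqref{system} are the
critical points of the $C^2$ functional
\[
\I(U)=\frac12\|U\|^2-\J(U),\qquad \J(U)=\int F(U).
\]
Testing the $j$-th equation with $u_j$ gives
\begin{equation}\label{nehari}
\|u_j\|_j^2=\J(U),\qquad j=1,\dots,m.
\end{equation}

\begin{definition}
A \emph{bound state} is a nonzero solution $U\in\HH$ of \eqref{system}. It
is \emph{positive} if all its components are positive. A \emph{ground
state} is a bound state of least action $\I$.
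\end{definition}

Our results on the elliptic problem are the following.

\begin{theorem}\label{unique}
Assume \eqref{exponents}. For any $\sigma_j,\la_j>0$, system \eqref{system}
has exactly one positive bound state $U$ up to translations, and its
components are radially decreasing about a common point. Moreover, for all
$\phi_j\in H^1(\R^n,\C)\setminus\{0\}$,
\begin{equation}\label{sharp}
\int\prod_j|\phi_j|^{p_j}\le\J(U)^{1-P/2}\prod_j\|\phi_j\|_j^{p_j},
\end{equation}
with equality if and only if $\phi_j=c_ju_j(\cdot-y)$ for some $c_j\in\C$
and $y\in\R^n$.
\end{theorem}

\begin{theorem}\label{nondeg}
Assume \eqref{exponents} and let $U$ be a positive bound state. Then
$\I''(U)$ has Morse index one, and its kernel is spanned by
$\pa_{x_1}U,\dots,\pa_{x_n}U$.
\end{theorem}

\begin{remark}
By \eqref{nehari} and \eqref{sharp}, $U$ is a ground state, and it is the
only one up to translations and signs of the components. The choice $m=1$
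gives back Kwong's theorem, and $(p_1,p_2)=(2,1)$ is the two-wave system.
Further examples are four-wave mixing, $F=u_1u_2u_3u_4$, and the pure
coupling $F=|u_1u_2|^p$ with $p\ge2$.
\end{remark}

We now turn to \eqref{schr}. In this context $\HH=H^1(\R^n,\C^3)$, $n\le5$,
and $\J(\Phi)=\Re\int\phi_1\phi_2\ov\phi_3$. The problem is locally well
posed in $\HH$, and a solution which stays bounded in $\HH$ is global (see
\cite[Chapter 4]{caz} and \cite{np}). The flow conserves the energy and two
masses,
\[
\E(\Phi)=\frac12\sum_j\sigma_j\|\nabla\phi_j\|_2^2
+\frac\kappa2\|\phi_3\|_2^2-\J(\Phi),\qquad
\Q_k(\Phi)=\|\phi_k\|_2^2+\|\phi_3\|_2^2,\quad k=1,2.
\]
We put $\Q=(\Q_1,\Q_2)$, $\Gamma_1=\mathrm{diag}(1,0,1)$,
$\Gamma_2=\mathrm{diag}(0,1,1)$ and
\[
\Omega=\{\om\in\R^2:\ \om_1>0,\ \om_2>0,\ \om_1+\om_2+\kappa>0\}.
\]
For $\om\in\Omega$ the action is $\I_\om=\E+\frac12\om\cdot\Q$. Let $U_\om$
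be the positive radial solution of \eqref{ell}. Its orbit is
\[
\OO_\om=\{e^{i\theta\cdot\Gamma}U_\om(\cdot-y):\ \theta\in\R^2,\ y\in\R^n\}.
\]
We will see that $U_\om$ depends smoothly on $\om$, so that we can define
the matrix
\[
D(\om)=\Big(\frac{\pa\Q_k(U_\om)}{\pa\om_l}\Big)_{k,l=1,2}.
\]

\begin{definition}
The standing wave $U_\om$ is \emph{orbitally stable} if for every $\eps>0$
there is $\delta>0$ with this property: whenever
$\dist_{\HH}(\Phi^0,\OO_\om)<\delta$, the solution of \eqref{schr} exists
for all $t\ge0$ and satisfies $\dist_{\HH}(\Phi(t),\OO_\om)<\eps$.
Otherwise it is \emph{unstable}.
\end{definition}

\begin{theorem}\label{criterion}
Let $n\le5$, $\sigma_j>0$, $\kappa\in\R$ and $\om\in\Omega$.

a) If $\det D(\om)<0$, then $U_\om$ is orbitally stable.

b) If $\det D(\om)>0$, then $U_\om$ is unstable.
\end{theorem}

Without mismatch the sign can be computed, and the two masses can be
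prescribed independently.

\begin{theorem}\label{masses}
Let $n\le3$, $\sigma_j>0$ and $\kappa=0$.

a) For every $\om\in(0,\infty)^2$ the standing wave $U_\om$ is orbitally
stable.

b) The map $\om\mapsto\Q(U_\om)$ is a diffeomorphism of $(0,\infty)^2$ onto
itself.

c) If $q\in(0,\infty)^2$ and $\om$ is defined by $\Q(U_\om)=q$, then the
set of minimizers of $\E$ on $\M_q=\{\Phi\in\HH:\Q(\Phi)=q\}$ is $\OO_\om$.
\end{theorem}

\section{Variational Problems}\label{variational}

Throughout this section we assume \eqref{exponents} and take $\sigma_j=1$.
There is no loss of generality. Indeed, the substitution
$u_j=t\sigma_j^{-1/2}v_j$, with $t^{P-2}=\prod_j\sigma_j^{p_j/2}$, replaces
$(\sigma_j,\la_j)$ by $(1,\la_j/\sigma_j)$ and multiplies the action by
$t^2$.

\subsection{Positive bound states}

In this subsection $U$ is any positive bound state. By the usual
subcritical bootstrap it is smooth and tends to zero at infinity. The first
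lemma is a standard application of moving planes (compare \cite{bs}). We
include the short proof.

\begin{lemma}\label{symmetry}
After a translation all the $u_j$ are radial, with $u_j'(r)<0$ for $r>0$
and $u_j''(0)<0$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Let $U^t$ be the reflection of $U$ across the
boundary of $\Sigma_t=\{x\cdot e>t\}$, and let $w_j=(u_j-u_j^t)_+$ on
$\Sigma_t$. Since $f_j$ is nondecreasing in each variable,
$f_j(U)-f_j(U^t)\le C|U|^{P-2}|W|$. Testing with $w_j$ and using the
H\"older and Sobolev inequalities, we get
\[
\|W\|^2\le C\|U\|_{L^P(N_t)}^{P-2}\|W\|^2,\qquad
N_t=\{x\in\Sigma_t:W(x)\ne0\}.
\]
Hence $W=0$ for large $t$. Let $(t_0,\infty)$ be the largest open half-line
on which this holds; $t_0$ is finite because $U$ decays. By the strong
maximum principle each $u_j^{t_0}-u_j$ is either positive or identically
zero in $\Sigma_{t_0}$. If one of them vanishes, its equation shows that
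all do. If all were positive, then $\|U\|_{L^P(N_t)}\to0$ as $t\to t_0$ by
dominated convergence, and $t_0$ would not be minimal. So $U$ is symmetric
about $\pa\Sigma_{t_0}$ and monotone on each side. As $e$ is arbitrary, $U$
is radial and nonincreasing about some point. The strict inequalities
follow from the strong maximum principle and Hopf's lemma, applied to
$-\pa_eu_j$ in a half-space.
\end{proof}

From now on $U$ is radial. We write $F$ and $f_j$ for $F(U)$ and $f_j(U)$,
and set
\[
h_j=-\frac{u_j'}{u_j},\qquad H=\sum_kp_kh_k,\qquad V_j=\frac{F}{u_j^2}.
\]
These functions are positive for $r>0$, and they solve
\begin{equation}\label{riccati}
h_j'=h_j^2-\frac{n-1}{r}h_j+V_j-\la_j,\qquad V_j'=-(H-2h_j)V_j.
\end{equation}
In particular
\begin{equation}\label{second}
h_j''+\frac{n-1}{r}h_j'-\frac{n-1}{r^2}h_j=2h_jh_j'-(H-2h_j)V_j.
\end{equation}
We will use twice this consequence of Taylor's formula:
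\begin{itemize}
\item[$(*)$] if $g$ and its first three derivatives are bounded on
$[1,\infty)$, $r_i\to\infty$ and $g(r_i)\to\inf g$, then $g'(r_i)\to0$ and
$\liminf g''(r_i)\ge0$.
\end{itemize}

\begin{lemma}\label{bounds}
The functions $h_j$, $V_j$ and all their derivatives are bounded on
$[1,\infty)$, and $\inf_{[1,\infty)}h_j>0$. In particular $U$ and its
derivatives decay exponentially.
\end{lemma}

\begin{proof}
If $h_j(r_0)>\sqrt{\la_j}+(n-1)/r_0$, then the inequality
$h_j'\ge h_j^2-(n-1)h_j/r_0-\la_j$, valid for $r\ge r_0$, makes $h_j$ blow
up at a finite radius. So every $h_j$ is bounded. By \eqref{riccati},
$\int_r^{r+1}V_j\le C$ and $|V_j'|\le CV_j$, so $V_j$ is bounded too. The
derivatives are then bounded by \eqref{riccati}.

Suppose that $h_j(r_i)\to0$ with $r_i\to\infty$. By $(*)$ and
\eqref{riccati}, $V_j(r_i)\to\la_j$. Then \eqref{second} gives
$h_j''(r_i)=-\la_jH(r_i)+o(1)$, and $(*)$ forces $H(r_i)\to0$. Thus
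$h_k(r_i)\to0$, and therefore $V_k(r_i)\to\la_k$, for every $k$. This is
impossible, because $\prod_kV_k^{p_k}=F^{P-2}\to0$.
\end{proof}

The next result says that $\log u_j$ is a convex function of $r^2$.

\begin{proposition}\label{convex}
For every $j$ the function $\ga_j=h_j/r$ is nonincreasing.
\end{proposition}

\begin{proof}
By Lemma \ref{symmetry}, $\ga_j$ extends to a smooth, even and positive
function. So $s_j=\ga_j'/\ga_j$ is smooth and $s_j(0)=0$. By Lemma
\ref{bounds}, $s_j$ and its derivatives are bounded on $[1,\infty)$.
Dividing \eqref{second} by $h_j$ and using $h_j'=\ga_j+h_js_j$, we obtain
\[
s_j'+s_j^2+\frac{n+1}{r}s_j=2\ga_j+2h_js_j-\Big(\frac{H}{h_j}-2\Big)V_j.
\]
We differentiate once more. Since $(h_k/h_j)'=(s_k-s_j)h_k/h_j$, the result
is
\begin{align*}
s_j''+\Big(2s_j+\frac{n+1}{r}-2h_j\Big)s_j'
&=\Big(\frac{n+1}{r^2}+4\ga_j+2h_js_j\Big)s_j\\
&\quad+\frac{V_j}{h_j}\Big[(H-2h_j)^2+\sum_kp_kh_k(s_j-s_k)\Big].
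\end{align*}
Assume that $\bar s=\max_j\sup_rs_j(r)$ is positive. If it is attained, at
that point the left hand side is nonpositive and the right hand side is
positive. Otherwise $s_j(r_i)\to\bar s$ for some $j$ and some
$r_i\to\infty$. Along this sequence the upper limit of the left hand side
is at most zero, by $(*)$ applied to $-s_j$. The lower limit of the right
hand side is at least $2\bar s^2\inf_{[1,\infty)}h_j>0$. In both cases we
have a contradiction.
\end{proof}

We deduce that $F$ is more concentrated than each $u_j^2$. Here $B_r$ is
the ball of radius $r$ centered at the origin.

\begin{lemma}\label{concentration}
Let $c_j=\int F/\int u_j^2$. Then $\int_{B_r}(F-c_ju_j^2)>0$ for every
$r>0$.
\end{lemma}

\begin{proof}
We drop the index $j$. We have $F-cu^2=-u\Delta u-Tu^2$, where
$T=\|\nabla u\|_2^2/\|u\|_2^2$. Consider the positive measure
$d\nu=-2uu'\,ds$ on $(0,\infty)$. Then $u(r)^2=\int_r^\infty d\nu$ and
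\[
\int_0^r(u')^2s^{n-1}ds=\frac12\int_0^r\ga s^nd\nu,\qquad
n\int_0^ru^2s^{n-1}ds=r^nu(r)^2+\int_0^rs^nd\nu.
\]
Letting $r\to\infty$ we find $\int_0^\infty(\ga-\tau)s^nd\nu=0$ for
$\tau=2T/n$. An integration by parts gives
\[
2\int_0^r(-u\Delta u-Tu^2)s^{n-1}ds=r^n\ga(r)u(r)^2+E(r),
\]
where
\[
E(r)=\int_0^r(\ga-\tau)s^nd\nu+(\ga(r)-\tau)r^nu(r)^2.
\]
It suffices to show that $E\ge0$, and we use Proposition \ref{convex}. If
$\ga(r)\ge\tau$, both terms of $E(r)$ are nonnegative. If $\ga(r)<\tau$,
then
\[
E(r)=\int_r^\infty\big[(\tau-\ga(s))s^n-(\tau-\ga(r))r^n\big]d\nu(s)\ge0.
\qedhere
\]
\end{proof}

\begin{lemma}\label{layer}
Let $g\in L^1(\R^n)$ satisfy $\int g=0$ and $\int_{B_r}g>0$ for all $r>0$.
Let $a$ be radial and nonincreasing, continuous for $r>0$, with
$ag\in L^1$. Then $\int ag\ge0$, with equality only if $a$ is constant.
\end{lemma}

\begin{proof}
By Fubini's theorem
$\int ag=\int(a-a(1))g=\int_\R\big(\int_{\{a>t\}}g\big)dt$. Up to a null
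set, $\{a>t\}$ is empty, a ball or $\R^n$. It is a ball whenever
$\inf a<t<\sup a$.
\end{proof}

We now study the bilinear form $\LL=\I''(U)$. For $\Psi\in\HH$ let
$b_\Psi=\sum_jp_j\psi_j/u_j$. Since
\[
D^2F(U)[\Psi,\Psi]=Fb_\Psi^2-\sum_jp_jV_j\psi_j^2,
\]
we have $\LL=\A-\B$, where
\[
\A(\Psi,\Xi)=\sum_jp_j\Big(\langle\psi_j,\xi_j\rangle_j
+\int V_j\psi_j\xi_j\Big),\qquad
\B(\Psi,\Xi)=\int Fb_\Psi b_\Xi.
\]
The $V_j$ are bounded. Hence $\A$ is an equivalent scalar product on $\HH$,
and $\B(\Psi,\Xi)=\A(S\Psi,\Xi)$ for a bounded operator $S\ge0$, which is
self-adjoint with respect to $\A$. Explicitly,
\begin{equation}\label{defS}
(S\Psi)_j=A_j^{-1}(f_jb_\Psi),\qquad A_j=-\Delta+\la_j+V_j.
\end{equation}
From $A_ju_j=2f_j$ and from the invariance under translations we get
\begin{equation}\label{known}
SU=\frac P2\,U,\qquad S\pa_{x_i}U=\pa_{x_i}U,\qquad
\A(\Psi,U)=2\int Fb_\Psi.
\end{equation}
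The operator $S$ need not be compact. However $D^2F(U)$ vanishes at
infinity, so for $\mu\ge1$ the form $\mu\A-\B=(\mu-1)\A+\LL$ is a compact
perturbation of a coercive form. Therefore the spectrum of $S$ in
$[1,\infty)$ consists of isolated eigenvalues of finite multiplicity.

Let $\mathcal C$ be the closed cone of the radial $\Psi\in\HH$ such that
every ratio $\psi_j/u_j$ is nonincreasing.

\begin{lemma}\label{cone}
$S$ maps $\mathcal C$ into itself.
\end{lemma}

\begin{proof}
Let $\Psi\in\mathcal C$, so that $b=b_\Psi$ is nonincreasing, and write
$(S\Psi)_j=u_ja$. By \eqref{defS},
$-\dive(u_j^2\nabla a)=F(b-2a)$. The right hand side is integrable, and its
integral vanishes, as one sees by testing \eqref{defS} with $u_j$. Thus
\[
G(r):=r^{n-1}u_j^2a'=-\int_0^rF(b-2a)s^{n-1}ds
\]
tends to zero as $r\to0$ and as $r\to\infty$. Suppose that $I$ is a
connected component of $\{G>0\}$. On $I$ the function $b-2a$ is strictly
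decreasing, so $G'$ can change sign only from negative to positive. Since
$G$ tends to zero at both ends of $I$, we get $G\le0$ on $I$, which is
absurd. Hence $a'\le0$.
\end{proof}

\begin{lemma}\label{odd}
If $\Psi\in\HH$ is odd with respect to a hyperplane $\{x\cdot e=0\}$, then
$\LL(\Psi,\Psi)\ge0$, with equality only if $\Psi$ is a multiple of
$\pa_eU$.
\end{lemma}

\begin{proof}
In $\Sigma=\{x\cdot e>0\}$ the functions $w_j=-\pa_eu_j$ are positive and
solve $p_j(-\Delta+\la_j)w_j=\sum_kF_{jk}w_k$, where
$F_{jk}=\pa_j\pa_kF(U)$. Write $\psi_j=a_jw_j$. If $\Psi|_\Sigma$ is smooth
with compact support, an integration by parts yields
\[
\frac12\LL(\Psi,\Psi)=\sum_jp_j\int_\Sigma w_j^2|\nabla a_j|^2
+\sum_{j<k}\int_\Sigma F_{jk}w_jw_k(a_j-a_k)^2.
\]
By density and Fatou's lemma, the inequality $\ge$ holds for every odd
$\Psi$. The claim follows because $F_{jk}>0$ for $j\ne k$.
\end{proof}

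\begin{proposition}\label{gap}
Let $Y$ be the $\A$-orthogonal complement of
$U,\pa_{x_1}U,\dots,\pa_{x_n}U$. Then $\mu:=\|S|_Y\|<1$. In particular
$\LL\ge(1-\mu)\A$ on $Y$.
\end{proposition}

\begin{proof}
By \eqref{known}, $Y$ is invariant under $S$. Assume that $\mu\ge1$. Then
$\mu$ is an eigenvalue of $S|_Y$, and we denote its eigenspace by $Y_\mu$.

\emph{Step 1: the elements of $Y_\mu$ are radial.} Let $\Psi\in Y_\mu$. Its
odd part $\Psi_e$ with respect to $\{x\cdot e=0\}$ also lies in $Y_\mu$, so
$\LL(\Psi_e,\Psi_e)=(1-\mu)\A(\Psi_e,\Psi_e)\le0$. By Lemma \ref{odd},
$\Psi_e$ is a multiple of $\pa_eU$, and hence it is zero. This holds for
every $e$.

\emph{Step 2: $Y_\mu\cap\mathcal C\ne\{0\}$.} A smooth radial function with
compact support is the difference of two nonincreasing Lipschitz radial
functions with compact support. So $\mathcal C-\mathcal C$ is dense in the
radial subspace of $\HH$, and by Step 1 some $\Xi\in\mathcal C$ is not
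$\A$-orthogonal to $Y_\mu$. Subtracting a multiple of $U$, we may assume
that $\Xi\in\mathcal C\cap Y$. Since $0\le S\le\mu$ on $Y$, the vectors
$(S/\mu)^k\Xi$ converge to the projection $\Psi\ne0$ of $\Xi$ on $Y_\mu$.
Lemma \ref{cone} gives $\Psi\in\mathcal C$.

\emph{Step 3: the dilation.} Let $a_j=\psi_j/u_j$ and $b=b_\Psi$. By
\eqref{known}, $\int Fb=0$. Testing $\mu A_j\psi_j=f_jb$ with $u_j$, we
obtain
\begin{equation}\label{means}
\int Fa_j=0,\qquad j=1,\dots,m.
\end{equation}
In particular some $a_j$ is not constant. The vector $Z=x\cdot\nabla U$
belongs to $\HH$ by Lemma \ref{bounds}, and it solves
\[
(-\Delta+\la_j)z_j-\sum_k\pa_kf_j(U)z_k=-2\Delta u_j=2f_j-2\la_ju_j.
\]
Therefore, by \eqref{means} and Lemmas \ref{concentration} and \ref{layer},
\[
\LL(Z,\Psi)=-2\sum_jp_j\la_j\int u_j^2a_j
=2\sum_j\frac{p_j\la_j}{c_j}\int(F-c_ju_j^2)\,a_j>0.
\]
On the other hand $Fb_Z=x\cdot\nabla F$ and $\int Fb=0$. Lemma \ref{layer},
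applied to $g=\dive(xF)$, gives
\[
\B(Z,\Psi)=\int b\,\dive(xF)\ge0.
\]
Hence $\LL(Z,\Psi)=(\mu^{-1}-1)\B(Z,\Psi)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
The space $\HH$ is the direct sum of $\R U$, of the span of the
$\pa_{x_i}U$, and of $Y$. These subspaces are orthogonal for $\LL$. By
\eqref{known} and Proposition \ref{gap}, $\LL$ is negative on the first,
zero on the second and coercive on the third.
\end{proof}

\subsection{Ground states}

Let $\mathcal S$ be the manifold of the radial $W\in\HH$ with $\|w_j\|_j=1$
for all $j$. Let $\K\subset\mathcal S$ consist of the vectors whose
components are nonnegative and nonincreasing. The set $\K$ is closed, and
it is connected, as normalized convex combinations show. It is relatively
compact in $L^P$, by Rellich's theorem and the bound
$w_j(r)\le Cr^{-n/2}$. Moreover $0<\J\le C$ on $\K$.

For $W\in\K$ put $g_j=(-\Delta+\la_j)^{-1}f_j(W)$. This function is
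positive, radial and nonincreasing, being the convolution of two nonzero
symmetric decreasing functions. Let $T_jW$ be obtained from $W$ by
replacing $w_j$ with $g_j/\|g_j\|_j$. Then $T=T_m\circ\dots\circ T_1$ is a
continuous map of $\K$ into itself.

If $TW=W$, then $T_jW=W$ for all $j$, and
$\|g_j\|_j=\langle g_j,w_j\rangle_j=\J(W)$. So $\J(W)^{-1/(P-2)}W$ is a
positive bound state. Conversely, by Lemma \ref{symmetry} and
\eqref{nehari}, every positive radial bound state $U$ arises in this way
from the fixed point $\J(U)^{-1/2}U$.

\begin{lemma}\label{iteration}
For $W\in\K$ the sequence $\J(T^kW)$ is nondecreasing. Every subsequence of
$T^kW$ has a further subsequence converging in $\HH$ to a fixed point of
$T$.
\end{lemma}

\begin{proof}
The functional $\J$ is convex in $w_j\ge0$, and
$\|g_j\|_j\ge\langle g_j,w_j\rangle_j=\J(W)$. With
$\hat g_j=g_j/\|g_j\|_j$ we get
\[
\J(T_jW)-\J(W)\ge p_j\langle g_j,\hat g_j-w_j\rangle_j
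=\frac{p_j}{2}\|g_j\|_j\|\hat g_j-w_j\|_j^2
\ge\frac12\J(W)\|T_jW-W\|^2.
\]
Summing over the $m$ steps,
$\J(TW)-\J(W)\ge\frac12\J(W)\|TW-W\|^2$. Since $\J$ is bounded on $\K$, it
follows that $\|T^{k+1}W-T^kW\|\to0$.

Take a subsequence along which $T^kW\to W_*$ in $L^P$. Then $\J(W_*)>0$,
and all the intermediate vectors between $T^kW$ and $T^{k+1}W$ also tend to
$W_*$ in $L^P$. The map $W\mapsto g_j$ is continuous from $L^P$ to $H^1$,
and it does not vanish at $W_*$. So $T^{k+1}W$ converges in $\HH$. Hence
$T^kW\to W_*$ in $\HH$ and $TW_*=W_*$.
\end{proof}

\begin{lemma}\label{attract}
Every fixed point $W_*$ has a neighborhood in $\K$ on which $T^kW\to W_*$.
\end{lemma}

\begin{proof}
Let $U$ be the corresponding bound state. A chart of $\mathcal S$ near
$W_*$ is $\Psi\mapsto\big((u_j+\psi_j)/\|u_j+\psi_j\|_j\big)_j$, where
$\Psi$ is radial and $\langle\psi_j,u_j\rangle_j=\int f_j\psi_j=0$ for all
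$j$. By \eqref{known}, these $\Psi$ belong to $Y$. In this chart, by
\eqref{nehari},
\[
\log\J=\log\J(W_*)-\frac{\LL(\Psi,\Psi)}{2\J(U)}+o(\|\Psi\|^2).
\]
By Proposition \ref{gap}, $W_*$ is a nondegenerate local maximum point of
$\J$ on $\mathcal S$. Fixed points are critical points of $\J$ on
$\mathcal S$. So there are $c,\rho>0$ such that $W_*$ is the only fixed
point with $\|W-W_*\|\le\rho$, and $\J(W)\le\J(W_*)-c\|W-W_*\|^2$ in this
ball. Choose $\rho'<\rho$ such that $\|TW-W_*\|\le\rho$ whenever
$\|W-W_*\|<\rho'$. Since $T$ does not decrease $\J$, the neighborhood
\[
\{W\in\K:\ \|W-W_*\|<\rho',\ \J(W)>\J(W_*)-c\rho'^2\}
\]
is invariant under $T$. We conclude by Lemma \ref{iteration}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemmas \ref{iteration} and \ref{attract}, every orbit of $T$ converges
to a fixed point, and the basin of attraction of each fixed point is open.
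These basins form a partition of the connected set $\K$. So there is
exactly one fixed point $W_*$. Together with Lemma \ref{symmetry}, this
proves existence and uniqueness.

Since $\J$ does not decrease along orbits,
$\max_\K\J=\J(W_*)=\J(U)^{1-P/2}$. Replacing each $\phi_j$ by the symmetric
decreasing rearrangement of $|\phi_j|$ does not decrease the left hand side
of \eqref{sharp} and does not increase the norms. This proves
\eqref{sharp}.

If equality holds, the vector $W$ with components $|\phi_j|/\|\phi_j\|_j$
maximizes $\J$ on the product of the unit spheres, and
$\|\nabla|\phi_j|\|_2=\|\nabla\phi_j\|_2$. The Euler--Lagrange equations
are $(-\Delta+\la_j)w_j=f_j(W)/\J(W)$. So $W$ is positive, and it is a
multiple of a translate of $U$. The equality of the gradient norms then
forces each $\phi_j$ to have constant phase. The converse follows from
\eqref{nehari}.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

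We go back to \eqref{schr}, with general $\sigma_j$. We write
$\|\Phi\|_\om$ for the norm $\|\Phi\|$ associated with \eqref{ell}, so that
$\I_\om=\frac12\|\cdot\|_\om^2-\J$. By \eqref{nehari},
\[
d(\om):=\I_\om(U_\om)=\frac12\J(U_\om)=\frac16\|U_\om\|_\om^2.
\]
We denote by $L_+$ the operator associated with the form $\LL$ at $U_\om$,
and by $(\cdot,\cdot)$ the real scalar product of $L^2$.

\subsection{Stability of the standing waves}

\begin{lemma}\label{family}
a) The map $\om\mapsto U_\om$ is smooth from $\Omega$ to $\HH$. Moreover
$\nabla d=\frac12\Q(U_\om)$, $D=2d''$ and
\begin{equation}\label{gram}
L_+\pa_{\om_k}U_\om=-\Gamma_kU_\om,\qquad
\langle L_+\pa_{\om_k}U_\om,\pa_{\om_l}U_\om\rangle=-\frac12D_{kl}.
\end{equation}

b) If $\Psi$ is real and radial and $\langle L_+\Psi,\Psi\rangle<0$, then
$L_+$ is coercive on the real radial vectors $\eta$ such that
$\langle L_+\Psi,\eta\rangle=0$.

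c) $D(\om)$ has a positive eigenvalue if and only if $\det D(\om)<0$.
\end{lemma}

\begin{proof}
a) Let $\om^i\to\om\in\Omega$. The numbers $\J(U_{\om^i})^{-1/2}$ are the
best constants in \eqref{sharp} for uniformly equivalent norms. So
$\J(U_{\om^i})$ stays between two positive constants, and $U_{\om^i}$ is
bounded in $\HH$. A subsequence converges in $L^3$, and then in $\HH$ by
\eqref{ell}, to a nonnegative radial solution with $\J>0$. This solution is
positive, so it is $U_\om$. Thus $U_\om$ is continuous in $\om$. By Theorem
\ref{nondeg} and the Fredholm alternative, $L_+$ is invertible on radial
functions, and the implicit function theorem gives smoothness. The formulas
follow by differentiating $\I_\om(U_\om)$ and $\I_\om'(U_\om)=0$.

b) On radial functions $L_+$ has index one and trivial kernel. So it is
positive definite on the given subspace. It is coercive there because it is
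a compact perturbation of a coercive operator.

c) Let $\xi\cdot D\xi>0$ and choose $\xi'\ne0$ with $\xi'\cdot D\xi=0$. By
\eqref{gram} we can apply b) to $\Psi=\xi\cdot\nabla_\om U_\om$ and
$\eta=\xi'\cdot\nabla_\om U_\om\ne0$. We get $\xi'\cdot D\xi'<0$, so
$\det D<0$. The converse is obvious.
\end{proof}

\begin{lemma}\label{compact}
a) If $\J(\Phi)=2d(\om)$, then $\I_\om(\Phi)\ge d(\om)$, with equality if
and only if $\Phi\in\OO_\om$.

b) If $\J(\Phi_k)\to2d(\om)$ and $\I_\om(\Phi_k)\to d(\om)$, then
$\dist_{\HH}(\Phi_k,\OO_\om)\to0$.
\end{lemma}

\begin{proof}
Write $d=d(\om)$. From \eqref{sharp} and the inequality between the
arithmetic and geometric means,
\begin{equation}\label{sobolev}
\J(\Phi)\le2d\,\big(\|\Phi\|_\om^2/6d\big)^{3/2}.
\end{equation}
This gives the inequality in a). If equality holds, then
$\|\phi_j\|_j^2=2d$ for all $j$, and Theorem \ref{unique} yields
$\phi_j=e^{i\theta_j}u_j(\cdot-y)$. From $\J(\Phi)=2d$ we get
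$e^{i\theta_3}=e^{i(\theta_1+\theta_2)}$, that is $\Phi\in\OO_\om$.

In b) we have $\|\Phi_k\|_\om^2\to6d$, and $\Phi_k$ does not tend to zero
in $L^3$. By Lions' lemma \cite[Lemma I.1]{lions}, up to translations and
to a subsequence, $\Phi_k$ converges weakly and almost everywhere to some
$\Phi\ne0$. Then $\J(\Phi_k)=\J(\Phi)+\J(\Phi_k-\Phi)+o(1)$, and
$\|\cdot\|_\om^2$ splits in the same way. With
$t=\|\Phi\|_\om^2/6d\in(0,1]$, inequality \eqref{sobolev} gives
$1\le t^{3/2}+(1-t)^{3/2}$. So $t=1$, the convergence is strong, and
$\Phi\in\OO_\om$ by a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} a)]
There is $\xi\in\R^2$ with $\xi\cdot D\xi>0$. Perturbing $\xi$ and changing
its sign if necessary, we may assume that $\xi\cdot\Q(U_\om)>0$. Put
$\om^\pm=\om\pm s\xi$. For all small $s>0$, Lemma \ref{family} gives
\[
d(\om^-)<d(\om)<d(\om^+),\qquad
d(\om^\pm)>d(\om)\pm\frac s2\,\xi\cdot\Q(U_\om)=\I_{\om^\pm}(U_\om).
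\]
Fix such an $s$. If $\Phi^0$ is close enough to $\OO_\om$, the conservation
of the energy and of both masses implies
$\I_{\om^\pm}(\Phi(t))<d(\om^\pm)$. By Lemma \ref{compact} a), $\J(\Phi(t))$
never takes the values $2d(\om^\pm)$. So, by continuity,
\[
2d(\om^-)<\J(\Phi(t))<2d(\om^+)
\]
as long as the solution exists. In particular
$\|\Phi(t)\|_\om^2=2\I_\om(\Phi^0)+2\J(\Phi(t))$ is bounded, and $\Phi$ is
global.

Now let $\dist_{\HH}(\Phi_k^0,\OO_\om)\to0$ and let $t_k\ge0$ be arbitrary.
Since $s$ can be taken as small as we like, $\J(\Phi_k(t_k))\to2d(\om)$.
Also $\I_\om(\Phi_k(t_k))\to d(\om)$. Lemma \ref{compact} b) shows that
$\dist_{\HH}(\Phi_k(t_k),\OO_\om)\to0$, which proves stability.
\end{proof}

\subsection{Standing waves with prescribed masses}

\begin{proof}[Proof of Theorem \ref{masses}]
Since $\kappa=0$, uniqueness gives $U_{t\om}(x)=tU_\om(\sqrt t\,x)$. With
$\beta=3-n/2>1$, it follows that
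\begin{equation}\label{scaling}
d(t\om)=t^\beta d(\om),\qquad \Q(U_{t\om})=t^{\beta-1}\Q(U_\om).
\end{equation}
Hence $\om\cdot D\om=2\beta(\beta-1)d(\om)>0$. By Lemma \ref{family} c),
$\det D<0$ everywhere, and a) follows from Theorem \ref{criterion} a).

Next we show that the minimizers of $\E$ on $\M_q$, for $q=\Q(U_\om)$, are
the elements of $\OO_\om$. By \eqref{scaling},
$\frac12\om\cdot q=\beta d(\om)$, so that
$\E(U_\om)=(1-\beta)d(\om)<0$. Let $\Phi\in\M_q$. If $\J(\Phi)\le0$, then
$\E(\Phi)\ge0$. Otherwise choose $t>0$ with $\J(\Phi)=2d(t\om)$. Lemma
\ref{compact} a) yields
\[
\E(\Phi)=\I_{t\om}(\Phi)-\frac t2\,\om\cdot q
\ge(t^\beta-\beta t)\,d(\om)\ge(1-\beta)\,d(\om).
\]
Equality holds if and only if $t=1$ and $\Phi\in\OO_\om$.

In particular $q$ determines $U_\om$, and then $\om$ by \eqref{ell}. So the
map in b) is injective, and it is a local diffeomorphism because
$\det D\ne0$. It remains to prove that it is onto. By \eqref{scaling} and
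continuity, it is enough to show that $\Q_1/\Q_2\to\infty$ along
$\om=(s,1)$ as $s\to0$. The same argument then gives $\Q_2/\Q_1\to\infty$
along $\om=(1,s)$.

Suppose that $\Q_1\le C\Q_2$ along a sequence $s\to0$, and let
$J_s=\J(U_{(s,1)})$. Since $d$ is increasing in each variable, $J_s$ is
bounded. By \eqref{nehari}, $\Q_2\le2J_s$, and thus
$\|u_j\|_{H^1}^2\le CJ_s$ for $j=1,2,3$. Sobolev's inequality gives
$J_s\le CJ_s^{3/2}$, so $J_s$ stays away from zero. A subsequence of
$U_{(s,1)}$ therefore converges, weakly in $\HH$ and strongly in $L^3$, to
a nonnegative $W\in\HH$ with $\J(W)>0$ and $-\sigma_1\Delta w_1=w_2w_3$.
The Fourier transform of $w_2w_3\in L^1$ is continuous and positive at the
origin. Hence $|\widehat w_1(\xi)|\ge c|\xi|^{-2}$ for small $\xi$. As
$n\le3$, this contradicts $w_1\in L^2$, and b) and c) are proved.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{criterion} b)]
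Write $U=U_\om$. By Lemma \ref{family} c), $D$ is negative definite. By
\eqref{gram}, $L_+$ is then positive definite on the span of
$\pa_{\om_1}U,\pa_{\om_2}U$. Since $\langle L_+U,U\rangle<0$, the component
of $U$ which is $L_+$-orthogonal to this span is a negative direction.
After normalization we obtain a real radial $\Psi$ with
\begin{equation}\label{direction}
\langle L_+\Psi,\Psi\rangle=-1,\qquad (\Psi,\Gamma_kU)=0,\quad k=1,2.
\end{equation}
For real $\xi,\zeta$, the second variation of $\I_\om$ at $U$ in the
direction $\xi+i\zeta$ is
$\langle L_+\xi,\xi\rangle+\langle L_-\zeta,\zeta\rangle$. With
$a_j=\zeta_j/u_j$, an integration by parts gives
\[
\langle L_-\zeta,\zeta\rangle=\sum_j\sigma_j\int u_j^2|\nabla a_j|^2
+\int u_1u_2u_3\,(a_1+a_2-a_3)^2.
\]
So $L_-\ge0$, and its kernel is spanned by $\Gamma_1U,\Gamma_2U$. Being a
compact perturbation of a coercive operator, $L_-$ is coercive on the
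$L^2$-orthogonal complement of this kernel.

Suppose that $U$ is stable, and let $\Phi^0=U+\delta\Psi$ with $\delta>0$
small. Then $\rho:=d(\om)-\I_\om(\Phi^0)>0$, and the solution $\Phi(t)$ is
global, radial and uniformly close to $\OO_\om$. An even function which is
close to $e^{i\theta\cdot\Gamma}U(\cdot-y)$ is equally close to
$e^{i\theta\cdot\Gamma}U(\cdot+y)$, so $y$ must be small. The implicit
function theorem then provides a $C^1$ function $\theta(t)\in\R^2$ such
that
\[
W:=e^{-i\theta\cdot\Gamma}\Phi=U+\xi+i\zeta,\qquad
(\zeta,\Gamma_kU)=0,\quad k=1,2.
\]
Here $\xi,\zeta$ are real and radial, and
$\eps(t)=\|\xi\|_\om+\|\zeta\|_\om$ is uniformly as small as we wish when
$\delta$ is small. The constants below do not depend on $\delta$.

Write $\xi=\alpha\Psi+\eta$ with $\alpha=-\langle L_+\Psi,\xi\rangle$, so
that $\langle L_+\Psi,\eta\rangle=0$. The conservation of $\I_\om$,
Taylor's formula and Lemma \ref{family} b) give
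\[
-\rho\ge-\frac12\alpha^2+c\big(\|\eta\|_\om^2+\|\zeta\|_\om^2\big)-C\eps^3,
\]
and therefore
\begin{equation}\label{alpha}
|\alpha(t)|\ge c\big(\sqrt\rho+\eps(t)\big).
\end{equation}
In particular $\alpha$ has constant sign. The function $W$ solves
$i\pa_tW=\I_\om'(W)+(\dot\theta-\om)\cdot\Gamma W$. The real part of this
equation is
\[
-\pa_t\zeta=L_+\xi+(\dot\theta-\om)\cdot\Gamma(U+\xi)+O(\eps^2)
\qquad\text{in }H^{-1}.
\]
Pairing it with the linearly independent vectors $\Gamma_kU$, we find
$|\dot\theta-\om|\le C\eps$. Pairing it with $\Psi$ and using
\eqref{direction}, we obtain
\[
\frac{d}{dt}(\zeta,\Psi)=\alpha+O(\eps^2).
\]
By \eqref{alpha}, the right hand side has constant sign and modulus at
least $c\sqrt\rho/2$. So $(\zeta,\Psi)$ is unbounded, which contradicts the
smallness of $\eps(t)$.
\end{proof}

\section{Conclusions}

The positive standing waves of the three-wave system form, modulo
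symmetries, a single smooth surface parametrized by the two frequencies,
and all of them are nondegenerate ground states. Their stability is read
from the Jacobian of the two conserved masses. When $\kappa=0$ and $n\le3$
the masses are global coordinates on this surface. In that case the
fixed-frequency problem and the problem with two mass constraints have the
same solutions, and each of them is stable.

Some questions are not answered here. For $\kappa\ne0$ we have not located
the set where $\det D$ vanishes, and Theorem \ref{criterion} says nothing
at its points. Exponents $1<p_j<2$ are excluded, because $F$ is then not of
class $C^2$. Finally, the proof of Proposition \ref{gap} uses in an
essential way that the interaction is a single monomial, so that one weight
$F$ serves for all the components. It does not apply when self-interaction
terms are added, as in \cite{cco,mmp}.

\end{document}
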